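# Maurer–Cartan elements of complete free differential graded Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buijs, Félix, Murillo and Tanré showed that the gauge classes of Maurer–Cartan elements in the Lie model of a finite simplicial complex $X$ correspond to $\pi_0(X_+)$. We extend this classification to every finitely generated complete free dg Lie algebra, with arbitrary differential and generators in arbitrary integer degrees. The gauge classes correspond to the group-like elements of the homology coalgebra of the generators. The theorem holds under weaker local hypotheses, which also cover the models of all simplicial sets. With no finiteness hypothesis, the classification still holds in all finite-dimensional nilpotent quotients, but it can fail in the algebra itself.

## 1. Introduction

We work over a field $k$ of characteristic zero. For a $\mathbb Z$-graded vector space $V$, put
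$$\widehat{\mathbb L}(V)=\prod_{n\ge1}\mathbb L^n(V),\qquad F^n=\prod_{m\ge n}\mathbb L^m(V),$$
where $\mathbb L^n$ denotes brackets of length $n$ and products are taken degreewise. Derivations and homomorphisms are continuous for this filtration. A *complete free dgl* is a pair $L=(\widehat{\mathbb L}(V),d)$, where $d$ is a square-zero derivation of degree $-1$. We write $d=d_1+d_2+\cdots$ with $d_nV\subset\mathbb L^n(V)$.

Let $\mathrm{MC}(L)$ be the set of $u\in L_{-1}$ with $du+\frac12[u,u]=0$, and let $\widetilde{\mathrm{MC}}(L)$ be its quotient by the gauge action of $L_0$.

### Known results

The Lie model $\mathfrak L_X$ of a simplicial set $X$ is a complete free dgl. Its complex of generators $(V,d_1)$ is the desuspended normalized chain complex of $X$, and the vertices are Maurer–Cartan elements.

The main theorem of [1] is the bijection $\widetilde{\mathrm{MC}}(\mathfrak L_X)\cong\pi_0(X_+)$ for finite simplicial complexes. The theory was developed further in [2, 3], and the bijection is now known for all simplicial sets. More strongly, Félix, Fuentes and Murillo [5] identify the realization of $\mathfrak L_X$ with $\mathbb Q_\infty X\sqcup *$ for every $X$. Campos and Fuentes [4, Theorem A] prove an unpointed version using curved Lie algebras. For pro-finite-dimensional nilpotent dgls, Lazarev and Markl [6, Theorem 1.7] show that the Maurer–Cartan space of a finite disjoint product is the disjoint union of those of its factors.

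These results concern models of spaces, or assume that a decomposition into factors is given. We assume neither.

### Statement of results

Let $L=(\widehat{\mathbb L}(V),d)$ be any complete free dgl. Put $H=H(V,d_1)$, and let $\delta:H\to\mathbb L^2(H)\subset H\otimes H$ be induced by $d_2$. Define
$$G(L)=\{\alpha\in H_{-1}:\ \delta\alpha+\tfrac12[\alpha,\alpha]=0\}.$$
The Maurer–Cartan equation in lengths one and two shows that taking the class of the linear part gives a map
$$h:\widetilde{\mathrm{MC}}(L)\longrightarrow G(L).$$

The space $C=k1\oplus sH$, where $s$ raises degree by one, is a cocommutative coalgebra with
$$\Delta1=1\otimes1,\qquad \Delta(sv)=sv\otimes1+1\otimes sv+(s\otimes s)\delta v .$$
Its group-like elements are the $1+s\alpha$ with $\alpha\in G(L)$. Let $C_\alpha$ be the irreducible component of $C$ containing $1+s\alpha$. Its graded dual $R_\alpha$ is a local graded-commutative algebra with residue field $k$.

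**Theorem A.** *Let $\alpha\in G(L)$, and suppose that one of the following holds:*

* *(a) $R_\alpha$ is finite-dimensional in each degree, and is bounded above or bounded below;*
* *(b) $R_\alpha$ is noetherian;*
* *(c) $R_\alpha^{<0}=0$ and $R_\alpha^0=k$.*

*Then there is exactly one gauge class of Maurer–Cartan elements $u$ with $h(u)=\alpha$.*

**Corollary.**

1. *If $H$ is finite-dimensional in each degree and bounded on one side, then $h$ is bijective. This applies to every finitely generated $L$. In this case $\widetilde{\mathrm{MC}}(L)$ depends only on $d_1$ and $d_2$, and has at most $1+\dim H_{-1}$ elements. Its nonzero classes can be represented by members of one free generating set.*
2. *For finitely generated complete free dgls, $\widetilde{\mathrm{MC}}(L\,\widehat\amalg\,L')=\widetilde{\mathrm{MC}}(L)\vee\widetilde{\mathrm{MC}}(L')$ as pointed sets.*
3. *(Known.) For every simplicial set $X$, $\widetilde{\mathrm{MC}}(\mathfrak L_X)\cong\pi_0(X_+)$.*

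The second theorem has no hypothesis on $L$.

**Theorem B.** *Let $L$ be any complete free dgl.*

1. *For $u,v\in\mathrm{MC}(L)$, we have $h(u)=h(v)$ if and only if $f(u)$ and $f(v)$ are gauge equivalent for every continuous morphism $f$ from $L$ to a finite-dimensional nilpotent dgl.*
2. *For every such $f$ and every $\alpha\in G(L)$, there is $b\in L_{-1}$ whose linear part is a cycle representing $\alpha$ and for which $f(b)$ is a Maurer–Cartan element.*

Section 6 shows that neither condition in (a) can be dropped. It also shows that "finite-dimensional" cannot be dropped from Theorem B(1).

To my knowledge, cases (a) and (b), Theorem B and the examples are new. Case (c) is the usual obstruction argument, included so that Theorem A contains the known bijection. That argument does not apply in cases (a) and (b), where the obstruction groups can be nonzero in every bracket length. This happens, for example, if $\delta=0$ and both $H_{-1}$ and $H_0$ are nonzero. We instead remove odd generators one at a time by passing to subalgebras of codimension one.

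The closest result in commutative algebra is due to Mathew [7, Theorem 1.2]. He proves existence and uniqueness of residue fields for noetherian rational $E_\infty$-rings with a unit in degree two. Case (b) is a non-periodic, Koszul dual counterpart of this. Lemma 3 below adapts his observation [7, §2] that killing an even class creates no new points. Case (a) and Theorem B require no noetherian hypothesis, and no result of [7] is used in the proofs.

## 2. Curved algebras

A *curved algebra* will mean a triple $L=(\widehat{\mathbb L}(V),D,\omega)$, where $D$ is a derivation of degree $-1$, $\omega\in F^2$ has degree $-2$, and
$$D^2=\mathrm{ad}_\omega,\qquad D\omega=0.$$
Note that $D_1^2=0$. We write $y_{(n)}$ for the length $n$ component of an element $y$. For $b\in L_{-1}$ put
$$D^b=D+\mathrm{ad}_b,\qquad \omega^b=\omega+Db+\tfrac12[b,b].$$
Then $(D^b)^2=\mathrm{ad}_{\omega^b}$ and $D^b\omega^b=0$. We write $L^b$ for the twisted triple.

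The Maurer–Cartan elements are the $u$ with $\omega^u=0$. The group $L_0$, with the Baker–Campbell–Hausdorff product, acts on them by
$$\xi\cdot u=u-\frac{e^{\mathrm{ad}_\xi}-1}{\mathrm{ad}_\xi}(D^u\xi).\tag{1}$$
After twisting by any one Maurer–Cartan element, this is the usual gauge action. Two Maurer–Cartan elements satisfy
$$D(u-u')=-\tfrac12[u+u',u-u'].\tag{2}$$

A *morphism* $(\sigma,b):L'\to L$ consists of a Lie homomorphism $\sigma$ and an element $b\in L_{-1}$ such that
$$\sigma D'=D^b\sigma,\qquad \sigma\omega'=\omega^b.$$
Composition is given by $(\sigma,b)(\sigma',b')=(\sigma\sigma',b+\sigma b')$. The map $u'\mapsto b+\sigma u'$ preserves Maurer–Cartan elements and, by (1), gauge equivalence.

The next lemma is a curved version of the standard minimal model construction.

**Lemma 1.** *Let $K=(\widehat{\mathbb L}(W),D,\omega)$ be a curved algebra, and let $H\subset W$ be a graded space of cycles representing $H(W,D_1)$. There are a curved algebra $M=(\widehat{\mathbb L}(H),\bar D,\bar\omega)$ with $\bar D_1=0$ and morphisms*
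$$(\sigma,c):M\to K,\qquad (p,0):K\to M$$
*whose composite is the identity of $M$. Here $c\in F^2K$, and the linear part of $\sigma$ is the inclusion. The two morphisms induce inverse bijections on gauge classes.*

*Proof.* Write $W=H\oplus U\oplus D_1U$ with $D_1$ injective on $U$. Then $H\oplus U\oplus DU$ also freely generates the complete Lie algebra $K$. The closed ideal $I$ generated by $U\oplus DU$ is $D$-stable, since $D^2=\mathrm{ad}_\omega$. Let $p:K\to M=K/I$ be the projection. The complex $(\mathrm{gr}^nI,D_1)$ is the kernel of $\mathbb L^n(W)\to\mathbb L^n(H)$. It is acyclic because $\mathbb L^n$ commutes with homology in characteristic zero.

Start with $\sigma$ the inclusion and $c=0$. We correct them, keeping $p\sigma=\mathrm{id}$ and $pc=0$. The errors
$$E=D^c\sigma-\sigma\bar D,\qquad \eta=\omega^c-\sigma\bar\omega$$
take values in $I$. The map $E$ is a $\sigma$-derivation, and
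$$D^cE+E\bar D=[\eta,\sigma(-)],\qquad D^c\eta=-E\bar\omega .$$

Suppose that $E(H)$ and $\eta$ lie in $F^n$, as holds initially for $n=2$. Then $E(F^2M)\subset F^{n+1}$. Since $\bar DH$ and $\bar\omega$ lie in $F^2M$, the identities show that $E(H)$ and $\eta$ give cycles in $\mathrm{gr}^nI$. Choose $\theta:H\to I\cap F^n$ and $c'\in I\cap F^n$ with $D\theta\equiv-E|_H$ and $Dc'\equiv-\eta$ modulo $F^{n+1}$. Replacing $\sigma|_H$ by $\sigma|_H+\theta$ and $c$ by $c+c'$ moves both errors into $F^{n+1}$. The corrections converge to the required morphism.

Let $u\in\mathrm{MC}(K)$ and put $u'=c+\sigma pu$, so that $u-u'\in I$. If $u-u'\in I\cap F^n$, then by (2) it gives a cycle in $\mathrm{gr}^nI$. So $u-u'\equiv D\xi$ modulo $F^{n+1}$ for some $\xi\in I_0\cap F^n$, and $\xi\cdot u-u'\in I\cap F^{n+1}$. The successive gauge transformations converge, so $u$ and $u'$ are equivalent. ∎

Call a curved algebra **centred** if $D_1=0$ and $\omega\in F^3$. In a centred algebra the gauge action preserves linear parts, so we can define
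$$\pi(L)=(\mathrm{MC}(L)\cap F^2)/L_0 .$$
A **reduction** is a morphism $(\sigma,b):L'\to L$ of centred algebras such that $b\in F^2L$ and $\pi(L')\to\pi(L)$ is surjective. Identities and composites of reductions are reductions.

If $L$ is a complete free dgl, Lemma 1 gives a dgl $M=(\widehat{\mathbb L}(H),\bar d)$ with $\bar d_1=0$ and $\bar d_2=\delta$. For $\alpha\in G(L)$, the twist $M^\alpha$ is centred, and
$$h^{-1}(\alpha)\cong\pi(M^\alpha).\tag{3}$$

## 3. Cochains

For a curved algebra $L$, let $A(L)$ be the commutative dg algebra of continuous Chevalley–Eilenberg cochains. Its elements are finite sums of homogeneous graded-symmetric multilinear forms on $sL$ that factor through some $s(L/F^n)$. Its differential $\partial$ is the sum of the three terms dual to $\omega$, to $D$ and to the bracket.

We regard a cochain as a polynomial function of a generic element $b$ of degree $-1$, that is, of $b\in(B\otimes L)_{-1}$ for an arbitrary graded-commutative algebra $B$. Then $\partial$ is the derivative along the odd vector field $b\mapsto\omega^b$, and $\partial^2=0$ expresses $D^b\omega^b=0$. Put $R(L)=H^*(A(L))$.

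**Lemma 2.**

1. *The inclusion of the subcomplex $k\oplus(sV)^*$, whose differential is dual to $D_1$, into $A(L)$ is a quasi-isomorphism.*
2. *Suppose $D_1=0$. Then $R(L)$ is the graded dual algebra of the cocommutative coalgebra $C(L)=k1\oplus sV$ with*
$$\Delta1=1\otimes1+(s\otimes s)\omega_{(2)},\qquad \Delta(sv)=sv\otimes1+1\otimes sv+(s\otimes s)D_2v .$$
*Its group-like elements are the $1+s\gamma$ with $\gamma\in V_{-1}$ and $\omega^\gamma\in F^3$. The map $1\mapsto1+s\gamma$, $sv\mapsto sv$ is an isomorphism $C(L^\gamma)\cong C(L)$.*

*Proof.* As a vector space, $A(L)=\bigoplus_{w\ge0}A_w$, where $A_w$ is dual to the part of $\mathrm{Sym}(s\mathbb L(V))$ of total length $w$. The differential does not increase $w$, and $A_{\le1}=k\oplus(sV)^*$.

The quotient $A_{\le w}/A_{\le w-1}$ is dual to the length $w$ part of the Chevalley–Eilenberg chains of $(\mathbb L(V),D_1)$. The Lie algebra homology of $\mathbb L(V)$ is $k\oplus sV$. The finite filtration by number of symmetric factors therefore shows that this quotient is acyclic for $w\ge2$. This proves (1).

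Suppose $D_1=0$. For generic $b$, put $g=1+sb_{(1)}$. Then
$$\Delta g-g\otimes g=(s\otimes s)\bigl(\omega_{(2)}+D_2b_{(1)}+\tfrac12[b_{(1)},b_{(1)}]\bigr)=(s\otimes s)(\omega^b)_{(2)} .$$
Pair this identity with $r\otimes r'$, where $r,r'\in C(L)^*=A_{\le1}$. The right side becomes a continuous linear function of $\omega^b$, which is a coboundary. Hence the product in $R(L)$ is dual to $\Delta$. In particular, $\Delta$ is coassociative and cocommutative.

The same identity with $b=\gamma$ describes the group-like elements. The last assertion follows from $(s\otimes s)[\gamma,v]=-s\gamma\otimes sv-sv\otimes s\gamma$. ∎

We recall the structure of the dual $R=C^*$ of a graded cocommutative coalgebra; see [9] for the ungraded case. The coalgebra $C$ is the union of its finite-dimensional graded subcoalgebras. The dual of each is a finite product of local algebras, in which homogeneous elements of nonzero degree are nilpotent. Hence
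$$C=\bigoplus_iC_i,\qquad R=\prod_iR_i,$$
where each $R_i=C_i^*$ is a degreewise inverse limit of finite-dimensional local algebras with a common residue field. The group-like elements correspond to the factors with residue field $k$.

A homogeneous $x\in R$ is, in each $R_i$, either a unit or nilpotent in all these finite-dimensional quotients. Therefore
$$\mathrm{ann}_R(x)\cap\bigcap_nx^nR=0.\tag{4}$$

**Lemma 3.** *Let $A$ be a commutative dg algebra, and let $x\in A$ be a cocycle of even degree that is not a zero divisor. Suppose that $R=H^*(A)$ and $R'=H^*(A/xA)$ are duals of graded cocommutative coalgebras. Let $eR$ be a local factor of $R$ with residue field $k$, and suppose that its residue map $\chi:R\to k$ satisfies $\chi(x)=0$.*

*Then $eR'$ is a single local factor of $R'$, with residue field $k$. In particular, exactly one group-like element gives a character of $R'$ restricting to $\chi$.*

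*Proof.* Multiplication by $x$ on $A$ gives an exact sequence of $R$-modules
$$0\to R/xR\to R'\xrightarrow{\ \beta\ }\mathrm{ann}_R(x)\to0,\tag{5}$$
where $\beta$ shifts degrees. We claim that if $t\in R'^{\,0}$ is a root of a squarefree polynomial $P\in k[T]$, then $t\in R/xR$.

First we lift $t=t_1$ successively to roots $t_n\in H^0(A/x^nA)$ of $P$. The kernel $J$ of $A/x^{n+1}A\to A/x^nA$ has square zero, so the connecting map $\partial_n:H^0(A/x^nA)\to H^1(J)$ is a derivation. Thus $P'(t_n)\,\partial_nt_n=0$. Since $P$ and $P'$ are coprime, $P'(t_n)$ is a unit, and so $t_n$ has a lift $\tilde t$. The element $P(\tilde t)$ lies in the square-zero image of $H^0(J)$. Hence $P'(\tilde t)$ is a unit, and
$$t_{n+1}=\tilde t-P(\tilde t)/P'(\tilde t)$$
is a root of $P$ lifting $t_n$.

Consequently, for each $n$, the class $t$ has a representative $a\in A$ with $\partial a=x^na'$. The element $a'$ is a cocycle, because $x$ is not a zero divisor. So $\beta(t)\in x^{n-1}R$ for every $n$, and (4) gives $\beta(t)=0$. This proves the claim.

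The subring $eR/xeR$ of $eR'$ is nonzero and local, with residue field $k$. By the claim it contains every idempotent of $eR'$. Thus $eR'$ is a single local factor.

Let $P$ be the minimal polynomial of an element of its residue field. Hensel's lemma gives a root $t$ of $P$ in $eR'$, of degree zero. As an element of $R'$, $t$ is a root of the squarefree polynomial $\mathrm{lcm}(T,P)$. Hence $t\in eR/xeR$. It follows that $P$ has a root in $k$, so the residue field is $k$.

Finally, a character restricting to $\chi$ takes the value $1$ on $e$, so it is the residue map of $eR'$. ∎

## 4. Removing odd generators

For a centred algebra $L$, the element $1\in C(L)$ is group-like. Let $\chi_L$ be the corresponding character of $R(L)$. Its kernel is $(sV)^*$. Thus the homogeneous even elements $x\in\ker\chi_L$ correspond to the functionals $\phi:L\to L/F^2=V\to k$ supported in a single odd degree.

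**Proposition 4.** *Let $L$ be centred, and let $x\ne0$ and $\phi$ be as above. There is a reduction $(\sigma,b):L'\to L$ with $\phi\sigma=0$. There is also an algebra map $R=R(L)\to R'=R(L')$ which fits into the exact sequence (5) and along which $\chi_{L'}$ restricts to $\chi_L$.*

*Proof.* **Step 1: the kernel of $\phi$ is a curved algebra.** Write $V=kv\oplus V'$, with $\phi(v)=1$ and $\phi(V')=0$. It is classical that the kernel of $\phi$ on $\mathbb L(V)$ is free on
$$W=V'\oplus[v,V']\oplus k[v,v].$$
We recall the proof. Since $v$ is odd, $[v,[v,y]]=\frac12[[v,v],y]$ and $[v,[v,v]]=0$. So the subalgebra generated by $W$ is $\mathrm{ad}_v$-stable, and together with $v$ it spans $\mathbb L(V)$. It is therefore the kernel. Now order a basis $\{y\}$ of $V'$, and put $v$ above it. The lexicographically leading words of the generators are $y$, $vy$ and $vv$. None is a prefix of another, so distinct products of generators have distinct leading words. Thus $T(W)\to T(V)$ is injective, which proves freeness.

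These generators have length one or two. Hence $K=\ker(\phi:L\to k)$ equals $\widehat{\mathbb L}(W)$, its topology is the one induced from $L$, and
$$F^3L\subset F^2K\subset F^2L\subset K .$$
In particular $DK\subset K$ and $\omega\in F^2K$. So $K$ is a curved algebra.

**Step 2: its cochains.** The splitting $L=kv\oplus K$ gives $A(L)\cong A(K)[x]$ as graded algebras. Thus the cocycle $x$ is not a zero divisor, and restriction identifies the dg algebra $A(L)/xA(L)$ with $A(K)$.

Apply Lemma 1 to $K$, obtaining $M=(\widehat{\mathbb L}(H_K),\bar D,\bar\omega)$, $(\sigma,c)$ and $p$. By Lemma 2(1), $p$ induces an isomorphism $R(M)\cong R(K)$. The resulting map $R(L)\to R(M)$ sends a functional on $V=L/F^2L$ to its composite with $\sigma|_{H_K}$. Therefore the character given by a group-like element $1+s\gamma$ of $C(M)$ restricts to $\chi_L$ exactly when $\sigma\gamma\in F^2L$.

By Lemmas 2 and 3, there is exactly one $\gamma\in(H_K)_{-1}$ such that
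$$\bar\omega^\gamma\in F^3M\quad\text{and}\quad\sigma\gamma\in F^2L.\tag{6}$$
Put $L'=M^\gamma$ and $b=c+\sigma\gamma\in F^2L$. Then $L'$ is centred, and $(\sigma,b):L'\to L$ is a morphism with $\phi\sigma=0$. The statements about $R'$ follow from the isomorphism $C(M^\gamma)\cong C(M)$.

**Step 3: surjectivity on $\pi$.** Let $u\in\mathrm{MC}(L)\cap F^2L$. Then $u\in K$, so by Lemma 1 it is gauge equivalent to $c+\sigma u'$ for some $u'\in\mathrm{MC}(M)$. Let $\gamma'$ be the linear part of $u'$.

Since $\bar D_1=0$, we have $\bar\omega^{\gamma'}\equiv\bar\omega^{u'}=0$ modulo $F^3M$. Gauge equivalence in $L$ preserves linear parts, so $c+\sigma u'\in F^2L$, and hence $\sigma\gamma'\in F^2L$. Uniqueness in (6) gives $\gamma'=\gamma$. Thus $u'-\gamma$ lies in $\mathrm{MC}(L')\cap F^2L'$, and its image is equivalent to $u$. ∎

**Proposition 5.** *Let $L$ be centred. Let $f:L\to\mathfrak g$ be a continuous homomorphism of graded Lie algebras, with $\mathfrak g$ finite-dimensional and nilpotent. There is a reduction $(\sigma,b):L'\to L$ such that*

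1. *$f\sigma(L')$ is concentrated in even degrees;*
2. *$f\sigma(\omega')=0$.*

No differential on $\mathfrak g$ is involved in this statement.

*Proof.* Choose a reduction for which $\mathfrak k=f\sigma(L')$ has the smallest possible dimension. Suppose that $\mathfrak k$ has a nonzero odd element. By nilpotence, so does $\mathfrak k/[\mathfrak k,\mathfrak k]$. A nonzero functional on this quotient, supported in one odd degree, pulls back to a nonzero functional on $L'$ that vanishes on $F^2L'$. Proposition 4 then gives a reduction with smaller image, a contradiction. So (1) can be achieved for every $L$ and $f$.

Replace $L$ by this $L'$ and $f$ by $f\sigma$. Now $f$ maps $L$ onto the evenly graded algebra $\mathfrak k$. By minimality, it remains onto after any further reduction.

Let $E$ be a graded complement of $[\mathfrak k,\mathfrak k]$ in $\mathfrak k$. Choose $N\ge2$ such that brackets of length $N$ vanish in $\mathfrak k$, and put $\mathfrak n=\mathbb L(E)/\mathbb L^{>N}(E)$. The surjection $q:\mathfrak n\to\mathfrak k$ kills $\mathbb L^N(E)$ and is an isomorphism on abelianizations. By freeness, $f=qg$ for some continuous homomorphism $g:L\to\mathfrak n$.

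Let $\epsilon$ be an exterior variable of degree $1$. Since $D$ is a derivation,
$$\tilde g:L\to\Lambda(\epsilon)\otimes\mathfrak n,\qquad \tilde g(y)=g(y)+\epsilon\,g(Dy),$$
is a continuous homomorphism of graded Lie algebras. Its target is finite-dimensional and nilpotent, with odd part $\epsilon\mathfrak n$. Applying (1) to $\tilde g$ gives a reduction $(\sigma,b):L'\to L$ with $gD\sigma=0$. Also $g(b)=0$, because $b$ is odd. Therefore
$$g\sigma D'=gD\sigma+[g(b),g\sigma(-)]=0 .$$

Put $z=g\sigma(\omega')$. Then $[z,g\sigma y]=g\sigma(D')^2y=0$ for all $y\in L'$. The map $qg\sigma=f\sigma$ is onto, so $g\sigma$ is onto the abelianization of $\mathfrak n$, and hence onto $\mathfrak n$. Thus $z$ is central in $\mathfrak n$. It also lies in $[\mathfrak n,\mathfrak n]$.

If $\dim E\le1$, then $\mathfrak n$ is abelian and $z=0$. Otherwise $\mathbb L(E)$ is an ordinary free Lie algebra of rank at least two, so it has trivial centre, and $z\in\mathbb L^N(E)$. In both cases $f\sigma(\omega')=q(z)=0$. ∎

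## 5. Proofs of the theorems

### Proof of Theorem B

Let $f:L\to\mathfrak g$ be a morphism to a finite-dimensional nilpotent dgl, and let $\alpha\in G(L)$. Apply Proposition 5 to the Lie homomorphism $M^\alpha\to L\to\mathfrak g$. Let $(\sigma,b):L'\to M^\alpha\to L$ be the resulting composite morphism.

The linear part of $b$ is a cycle representing $\alpha$, and
$$df(b)+\tfrac12[f(b),f(b)]=f\sigma(\omega')=0.$$
This proves part 2.

By (3), any $u$ with $h(u)=\alpha$ is equivalent to some $b+\sigma u'$. Since $u'$ is odd, $f\sigma u'=0$. So $f(u)$ is equivalent to $f(b)$, which does not depend on $u$. Conversely, if $h(u)\ne h(v)$, choose a functional on $V_{-1}$ that kills $d_1V_0$ and separates their linear parts. It defines a morphism to the one-dimensional abelian dgl in degree $-1$, in which the gauge action is trivial. ∎

### Proof of Theorem A

By (3) and Lemma 2, we may replace $L$ by $M^\alpha$. Thus $L=(\widehat{\mathbb L}(V),D,\omega)$ is centred, and $R_\alpha$ is the local factor $eR$ of $R=R(L)$ at $\chi_L$. We must show that $\pi(L)$ has exactly one element. It suffices to show this for the source of any reduction to $L$.

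**Step 1: $V$ is finite-dimensional in each degree and bounded on one side.** For fixed $n$ and $j$, only finitely many generators occur in words of degree $j$ and length less than $n$. Hence $(L/F^n)_j$ is finite-dimensional. Killing all but finitely many generators of $L/F^n$ gives a homomorphism $f_n$ from $L$ to a finite-dimensional nilpotent graded Lie algebra, with kernel equal to $F^n$ in degrees $-1$ and $-2$.

Start with the identity $(\sigma_1,b_1)$ of $L^{(1)}=L$. Given a reduction $(\sigma_n,b_n):L^{(n)}\to L$, apply Proposition 5 to $f_{n+1}\sigma_n$ and compose to obtain $(\sigma_{n+1},b_{n+1})$. Then
$$\sigma_n(L^{(n)}_{-1})\subset F^n,\qquad \omega^{b_n}\in F^n,\qquad b_{n+1}-b_n\in\sigma_n(L^{(n)}_{-1}).$$
So the $b_n$ converge to a Maurer–Cartan element $b\in F^2$. This proves existence.

Let $u\in\mathrm{MC}(L)\cap F^2$. For each $n$, it is equivalent to an element of $b_n+\sigma_n(L^{(n)}_{-1})\subset b+F^n$. Hence
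$$T_n=\{\xi\in(L/F^n)_0:\ \xi\cdot b=u\text{ in }L/F^n\}$$
is nonempty. It is a coset of the stabilizer $Z_n$ of $b$. By (1), $Z_n$ is the kernel of $D^b$ on $(L/F^n)_0$, which is a finite-dimensional vector space.

For fixed $n$, the images of $Z_m$ in $Z_n$ therefore stabilize as $m$ grows. The images of $T_m$ in $T_n$ are nested cosets of these images, so they stabilize too. The stable images form a tower of nonempty sets and surjections. An element of its limit is a $\xi\in L_0$ with $\xi\cdot b=u$. This proves uniqueness.

**Step 2: cases (a) and (b).** If $e\ne1$, apply Proposition 4 with $x=1-e$. Both outer terms of (5) are then copies of $eR$, up to a shift, and $1-e$ maps to zero in $R'$. In case (a), Step 1 now applies to $L'$, or directly to $L$ if $e=1$.

In case (b), we have reached a centred algebra whose cochain cohomology is an $eR$-algebra, finitely generated as a module. Choose finitely many homogeneous generators of the maximal ideal of $eR$, and let $x_1,\dots,x_r$ be the even ones. Apply Proposition 4 successively to their images, skipping any image that is zero. These images lie in the kernels of the distinguished characters, because the characters are compatible.

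By (5) and the noetherian hypothesis, the cohomology remains finitely generated over $eR$ at each step. At the end it is finitely generated over $eR/(x_1,\dots,x_r)$. The maximal ideal of this quotient is generated by finitely many odd elements, so it is nilpotent and the quotient is finite-dimensional. By Lemma 2, the final centred algebra has finitely many generators, and Step 1 applies.

**Step 3: case (c).** The complex $(T(V),D_2)$ is the reduced cobar construction of $C=C(L)$ at the group-like element $1$. Its homology is $\mathrm{Cotor}^C(k,k)$. This equals $\mathrm{Cotor}^{C_\alpha}(k,k)$, because $C$ is the direct sum of $C_\alpha$ and another subcoalgebra. Under (c), the cobar construction of $C_\alpha$ lies in non-negative degrees. By the Poincaré–Birkhoff–Witt theorem, $(\mathbb L(V),D_2)$ is a direct summand of $(T(V),D_2)$. So it has no homology in negative degrees.

Suppose $b\in F^2$ and $\omega^b\in F^n$ with $n\ge3$, as holds for $b=0$ and $n=3$. Since $D^b\omega^b=0$, the component $(\omega^b)_{(n)}$ is a $D_2$-cycle. Write it as $-D_2c$ with $c\in\mathbb L^{n-1}(V)$. Then $\omega^{b+c}\in F^{n+1}$. These corrections converge, which proves existence.

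Suppose $u,u'\in\mathrm{MC}(L)\cap F^2$ agree modulo $F^n$, with $n\ge2$. By (2), $(u-u')_{(n)}$ is a $D_2$-cycle. Write it as $D_2\xi$ with $\xi\in\mathbb L^{n-1}(V)$. Then $\xi\cdot u\equiv u'$ modulo $F^{n+1}$. These gauge transformations converge, which proves uniqueness. ∎

### Proof of the Corollary

In part 1, every $R_\alpha$ satisfies (a), so $h$ is bijective. Group-like elements are linearly independent, and $1$ is one of them. Hence the nonzero elements of $G(L)$ are linearly independent in $H_{-1}$, which gives the bound. Choose a Maurer–Cartan element $u_\alpha$ over each of them. Their linear parts extend to a homogeneous basis of $V$. Replacing these basis vectors by the $u_\alpha$ gives another free generating set of the complete Lie algebra.

For part 2, an element $\alpha+\alpha'$ of $G(L\,\widehat\amalg\,L')$ must satisfy $[\alpha,\alpha']=0$. This forces $\alpha=0$ or $\alpha'=0$. So $G(L\,\widehat\amalg\,L')=G(L)\vee G(L')$, and part 1 applies.

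For part 3, the coalgebra $C$ of $\mathfrak L_X$ is non-negatively graded. Choose a vertex $a_i$ in each component of $X$. The group-like elements $1$ and $1+s[a_i]$ form a basis of $C_0$. So there are no others, and every $R_\alpha$ satisfies (c). ∎

## 6. The finiteness hypotheses are needed

**Example 1.** *Neither condition in Theorem A(a) can be dropped.* Consider the following two complete free dgls. In both, $n$ ranges over the integers $n\ge2$, and $d$ vanishes on all generators other than the $p_n$.

* Take $a$ in degree $-1$ and $y_n,p_n$ in degree $0$, with $dp_n=\mathrm{ad}_{y_n}^n(a)$. Here $V=V_{-1}\oplus V_0$ and $\dim V_{-1}=1$. Put $\xi_n=p_n$ and $r=1$.
* Take $y_n,p_n$ in degree $2n$, $q_n$ in degree $-2n$, and $a_n$ in degree $2n-1-2n^2$, with $dp_n=\mathrm{ad}_{y_n}^n(a_n)$. Here $V$ is finite-dimensional in each degree. Put $\xi_n=[p_n,q_n]$ and $r=2$.

In both cases $d_1=d_2=0$, so $G(L)=\{0\}$. We show that $\widetilde{\mathrm{MC}}(L)$ is uncountable.

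The element $\xi_n$ has degree $0$ and length $r$, and $d\xi_n$ is nonzero of length $n+r$. For any sequence $c=(c_n)$ in $k$, the limit
$$u_c=\lim_{N\to\infty}\ (c_2\xi_2)\cdot\bigl(\cdots\bigl((c_N\xi_N)\cdot0\bigr)\bigr)$$
exists, because gauge transformations preserve congruences modulo $F^m$. It is a Maurer–Cartan element.

Let $\rho_n$ be the dgl retraction that kills all indexed generators with index different from $n$. Then
$$\rho_nu_c\equiv-c_n\,d\xi_n\pmod{F^{n+r+1}}.$$
Suppose $\zeta\cdot u_c=u_{c'}$. The components of $\zeta$ of length at most $r$ involve only finitely many generators, so $\rho_n\zeta\in F^{r+1}$ for large $n$. On the image of $\rho_n$, the differential raises length by $n$. By (1), $\rho_n\zeta$ therefore fixes $\rho_nu_c$ modulo $F^{n+r+1}$. Hence $c_n=c'_n$ for all large $n$, and there are uncountably many gauge classes.

**Example 2.** *Theorem B(1) fails for infinite-dimensional nilpotent targets, even when $d$ is quadratic.* Let $\mathfrak h$ have a basis consisting of $y_i$ in degree $0$ and $v_i,z$ in degree $-1$, for $i\ge1$. Give it the zero differential and the brackets $[y_i,v_i]=z$, with all other brackets of basis elements zero apart from those forced by antisymmetry. Give $y_i$ and $v_i$ weight one, and $z$ weight two.

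The Chevalley–Eilenberg coalgebra of $\mathfrak h$ is $P\otimes k[sz]$, where $P=\mathrm{Sym}(sy_i,sv_i)$. Up to sign, its differential is $(sz)\Theta$, where
$$\Theta=\sum_i\frac{\partial}{\partial(sy_i)}\frac{\partial}{\partial(sv_i)} .$$
The complex $(P,\Theta)$ is acyclic: if $\Theta w=0$ and the index $j$ does not occur in $w$, then $w=\Theta(sy_j\,sv_j\,w)$. Since $\Theta$ has constant coefficients, $Z=\ker\Theta$ is a subcoalgebra of $P$. Its inclusion into $P\otimes k[sz]$ is thus a quasi-isomorphism of weight-graded dg coalgebras.

Quillen's cobar functor $\mathcal L$ preserves this quasi-isomorphism, because its length filtration is finite in each weight. Composing with the bar–cobar resolution of $\mathfrak h$ (see [8, Appendix B], applied in each weight) gives a quasi-isomorphism
$$f:\mathcal L(Z)=(\mathbb L(V),d_2)\longrightarrow\mathfrak h .$$
It kills brackets of length at least three, so $(\mathbb L(V),d_2)$ has no homology in those lengths. It also extends to the completion $L$.

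The primitive elements $sy_1,sv_1\in Z$ give cycles $y_1,v_1\in V$. For $t\in k$, the element $b=t[y_1,v_1]$ satisfies $db+\frac12[b,b]\in F^4$. The existence argument of Step 3 corrects it, by terms of length at least three, to a Maurer–Cartan element $u_t$. Then $h(u_t)=0$ and $f(u_t)=tz$. The elements $tz$ are central and $\mathfrak h$ has zero differential, so they are pairwise inequivalent.

Both examples concern injectivity of $h$. I do not know whether $h$ is surjective for every complete free dgl.
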